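# Quantum lattice gas models of interacting Dirac particles in 1+1 dimensions at every order of accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of unitary stream-and-collide algorithms is constructed for Dirac particles in 1+1 dimensions. The particles have a contact interaction of any strength and a mass that may vary in space and time. Information moves at exactly the speed of light, and the gates do not depend on the number of particles. For every integer $w\ge1$, one member of the family approximates the continuum many-body state in norm with error $O(\ell^{w/2})$, where $\ell$ is the grid spacing. For link-by-link encodings and generic coupling, the least number of levels per link that gives this order is found exactly. It is the Fibonacci number $F_{w+2}$ for a variable mass, and it is a sum of partition numbers for Bethe states at constant mass. In particular, with such encodings an interacting gas with one qubit per link has order exactly $1/2$. On a fixed grid, band-limited Bethe states are simulated to error $\varepsilon$ with $O(\sqrt{\log(1/\varepsilon)})$ qubits per link.

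## I. Introduction

A quantum lattice gas represents relativistic motion by two alternating unitary steps. The stream step moves the contents of the grid along light rays, and the collide step mixes right and left movers at each point. The idea goes back to Feynman's chessboard [1] and was put in unitary many-body form by Meyer [2], among others.

Yepez [3] gave a closed-form collide operator for Dirac particles in 1+1 dimensions, with a two-qubit gate that serves for any number of particles. He used a position-dependent mass to confine them. His aim was a model that stays faithful at finite grid spacing $\ell$. The product of his two steps is generated exactly by an operator of Dirac form, but with the momentum $k$ replaced by $\sqrt{1-m^2\ell^2}\,\sin(k\ell)/\ell$. The continuum solution is therefore reproduced only to finite order in $\ell$, stated there to be two. Nonlinear interactions were left for later work.

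For one particle, first-order convergence in norm was proved in Ref. [4], and more accurate splittings are available [5,6]. Such estimates use the smoothness of the wave function. A contact interaction makes the wave function jump wherever two particles meet. Lattice gases with this interaction have been solved or expanded perturbatively [7–9], and gate counts are known for the corresponding lattice Hamiltonians [10]. We know of no proven rate at which an interacting lattice gas approaches the continuum quantum dynamics. A similar obstacle appears in static problems, where contact cusps were found to limit a finite-element method to linear convergence [11].

Here we construct interacting lattice gases of every order, and we determine how large their local Hilbert spaces must be. Several ingredients are borrowed. Few-body basis functions on spatial segments were used for nonrelativistic ground states by Dutta et al. [12], and this is the closest precedent for our encoding. The ordering of the basis resembles truncation by scaling dimension [13]. The error estimate is a unitary analogue of Céa's lemma [14].

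### A. Overview of the model and the results

Set $\hbar=c=1$ and write spacetime points as $x=(u,v)$, with $u=(t+z)/2$ and $v=(t-z)/2$. A right mover (R) keeps $v$ fixed and a left mover (L) keeps $u$ fixed. We list $N$ fermions from left to right and give each its own time. The wave function $\psi_{s_1\dots s_N}(x_1,\dots,x_N)$, with $s_a\in\{R,L\}$, then lives on the convex set

$$\Omega=\{u_1<\dots<u_N,\quad v_1>\dots>v_N,\quad 0\le t_a\le T\}.$$

It obeys the Dirac equation in each variable,

$$\partial_{u_a}\psi_{\dots R\dots}=-iM(x_a)\,\psi_{\dots L\dots},\qquad \partial_{v_a}\psi_{\dots L\dots}=-i\overline{M}(x_a)\,\psi_{\dots R\dots},\tag{1}$$

and the contact condition

$$\psi_{\dots LR\dots}=\xi\,\psi_{\dots RL\dots}\quad\text{at }x_a=x_{a+1},\qquad |\xi|=1.\tag{2}$$

The mass $M$ is a smooth complex function, bounded together with all its derivatives. Free fermions have $\xi=-1$. For constant $M$, this is the $N$-particle sector of the massive Thirring model over the empty vacuum [15].

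We call a solution *regular* if it is smooth on the closure of $\Omega$, and if it and each derivative are bounded by a constant times $\prod_a(1+|z_a|)^{-1}$.

**Proposition 1.** *Every smooth initial state with compact support in $\{z_1<\dots<z_N\}$ gives a regular solution.*

These initial states are dense. The massless multi-time problem was solved by Lienert and Nickel [16], and an extension to nonzero mass was anticipated in Ref. [17].

We treat three classes of regular solutions.

- **General.** Both $M$ and $\xi$ are arbitrary, and all regular solutions are allowed.
- **Free.** Here $\xi=-1$, and $\psi$ is the restriction of a smooth antisymmetric solution of (1).
- **Bethe.** Here $M=m$ is a nonzero real constant, and for some smooth antisymmetric solution $\varphi$ of (1),

$$\psi=\prod_{a<b}(\partial_{v_a}-\xi\,\partial_{v_b})\,\varphi .\tag{3}$$

Equation (3) is the Bethe ansatz of Ref. [15], in the operator form that Gaudin used for the Bose gas [18]. It includes the smooth wave packets of scattering states.

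Let $D(w)$ count the lists of positive odd integers with sum at most $w$, including the empty list. The lists are ordered in the general class, unordered in the Bethe class, and unordered without repetition in the free class. We show that $D(w)$ levels per link suffice for order $w/2$, and that for generic coupling fewer levels do not.

| order $w/2$ | 1/2 | 1 | 3/2 | 2 | 5/2 | 3 | 7/2 | 4 |
|---|---|---|---|---|---|---|---|---|
| general | 2 | 3 | 5 | 8 | 13 | 21 | 34 | 55 |
| Bethe | 2 | 3 | 5 | 7 | 10 | 14 | 19 | 25 |
| free | 2 | 2 | 3 | 4 | 5 | 6 | 7 | 9 |

There are $F_s$ ordered lists of sum $s\ge1$, so the first row is $1+F_1+\dots+F_w=F_{w+2}$. In the other two rows, $\ln D(w)$ is asymptotic to $\pi\sqrt{w/3}$ and $\pi\sqrt{w/6}$ [19]. A link thus holds $\Theta(w)$ qubits in general, and $\Theta(\sqrt w)$ qubits in the two solvable cases.

### B. Organization

Section II specifies the algorithm and states the theorems. Section III expresses the continuum dynamics as a path summation. Section IV proves convergence, Sec. V proves minimality, and Sec. VI gives explicit gates. Proposition 1 is proved in Appendix A, and the test solutions for Sec. V are built in Appendix B. Throughout, $C$ and $c$ denote positive constants independent of $\ell$.

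## II. Quantum lattice gas as a circuit on light-like links

### A. Encoding the many-body state

Let $\ell=T/K\le1$ for an integer $K$, and draw the light-like grid with vertices $(u,v)\in\ell\mathbb Z^2$. Its edges are called links. For $0\le k<K$, let $\Sigma_k$ be the zigzag of links between the times $k\ell$ and $(k+1)\ell$.

An R link has constant $u$ and is crossed by right movers. An L link has constant $v$ and is crossed by left movers. We parametrize each link from left to right by $y\in(0,1)$, so that $v=v_0-\ell y$ on an R link and $u=u_0+\ell y$ on an L link. The full state space of a link is

$$\mathcal F=\bigoplus_{n\ge0}L^2(\Delta_n),\qquad \Delta_n=\{0<y_1<\dots<y_n<1\}.$$

The values of $(2\ell)^{N/2}\psi$ on $\Sigma_k$ define a vector $\Psi_k$ in the tensor product of these spaces. No exchange signs arise, because the particles are listed in order. By Sec. III, $\Psi_0$ and $\Psi_{K-1}$ differ from the equal-time states at $t=0$ and $t=T$ by products of local unitaries, one for each interval of length $2\ell$.

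A term with $n$ particles on a link and Taylor degree $j$ in $y$ has amplitude of order $\ell^{(n+2j)/2}$. We therefore keep the empty state and the terms with $n+2j\le w$.

Let $\mathcal P_{n,j}$ be the homogeneous polynomials of degree $j$ in $y_1,\dots,y_n$, and let $\mathcal A_{n,j}$ be the antisymmetric ones. Put

$$\Gamma_n=\prod_{a<b}(\partial_{y_a}-\xi\,\partial_{y_b})$$

on R links, with $\bar\xi$ in place of $\xi$ on L links. The link space $\mathcal V\subset\mathcal F$ is spanned by the empty state and by the following spaces, for $n\ge1$ and $n+2j\le w$:

$$\mathcal V_{n,j}=\begin{cases}\mathcal P_{n,j}&\text{general},\\ \Gamma_n\,\mathcal A_{n,\;j+n(n-1)/2}&\text{Bethe},\\ \mathcal A_{n,j}&\text{free}.\end{cases}\tag{4}$$

To count dimensions, assign to the monomial $y^\mu$ the list $(2\mu_1+1,\dots,2\mu_n+1)$, whose sum is $n+2j$. Antisymmetric polynomials have a basis indexed by strictly decreasing $\mu$. In the Bethe case, subtracting $(n-1,\dots,1,0)$ turns these indices into the weakly decreasing $\mu$ of sum $j$. Hence $\dim\mathcal V\le D(w)$ in all three classes.

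We write $P_e$ for the orthogonal projection onto $\mathcal V$ on link $e$, and $P$ for the product of these projections along a zigzag.

### B. Stream and collide operators

The region between $\Sigma_k$ and $\Sigma_{k+1}$ is a row of square cells. Each cell has an incoming R link on the left and an incoming L link on the right. The continuum dynamics in a cell is a number-conserving unitary $S$ on $\mathcal F\otimes\mathcal F$, constructed in Sec. III. When $M=0$, every right mover crosses every left mover and nothing else happens, so $S$ reduces to

$$S^0=\mathrm{SWAP}\;\xi^{\,n_Rn_L}.\tag{5}$$

Compress $S$ to the link spaces and take a polar decomposition in each particle-number sector:

$$Z=PSP=G\,|Z|.\tag{6}$$

Here $Z$ is a finite square matrix and $G$ is unitary. If $Z$ is singular, any unitary $G$ satisfying (6) will do.

The collide operator is $\mathrm{SWAP}\cdot G$, and the stream step carries each link to the next cell along its light ray. One time step is thus the layer $G_k=\bigotimes_{\text{cells}}G$. The gate depends only on $\xi$ and on the mass inside its own cell. It is the same for all particle numbers, and it leaves an empty cell unchanged.

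### C. Accuracy and size

**Theorem 1.** *Fix $w\ge1$ and one of the three classes, with any coupling allowed in that class. For every solution in the class and all $k<K$,*

$$\|G_{k-1}\cdots G_0P\Psi_0-\Psi_k\|\le C\,\ell^{w/2}.\tag{7}$$

By a *link-by-link encoding* we mean a choice of subspace $\mathcal W_e\subset\mathcal F$ for each link, spanned by the empty state and by states of definite particle number. The subspaces may depend on $e$, $\ell$, $\xi$ and $M$, but not on the initial state. The output of the lattice gas is read as a vector in $\bigotimes_e\mathcal W_e$.

**Theorem 2.** *Fix $w\ge1$ and a class. In the general class assume $\xi^{j(j+1)}\ne1$ for $1\le j<w$. In the Bethe class assume $1+\xi+\dots+\xi^{j-1}\ne0$ for $1\le j\le w$.*

*Then there are a mass profile and finitely many solutions in the class with the following property. For all small $\ell$ and every link-by-link encoding with $\dim\mathcal W_e<D(w)$ for all $e$, one of these solutions satisfies*

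$$\operatorname{dist}\Big(\Psi_{K-1},\bigotimes_e\mathcal W_e\Big)\ge c\,\ell^{(w-1)/2}.\tag{8}$$

*In the Bethe class the mass may be any $m\neq0$. In the other two classes the initial states are of the kind in Proposition 1.*

Both hypotheses hold for all $w$ when $\xi$ is not a root of unity. The bound (8) makes no assumption about the gates.

## III. Continuum dynamics as a path summation

### A. Chessboard paths with crossings

A chessboard path is a sequence of light-like segments. Give a bend from L to R the weight $-iM\,dt$, and a bend from R to L the weight $-i\overline M\,dt$. Give each crossing of two paths the weight $\xi$. For a configuration $x$ with directions $s$, define

$$\psi_s(x)=\sum_{\text{paths}}\ \xi^{\,\#\text{crossings}}\ \prod_{\text{bends}}(\text{weight})\ \ \psi^{\rm in}.\tag{9}$$

The sum runs over all $N$-tuples of paths ending in $(x,s)$, and it includes integration over the times of the bends. The initial wave function $\psi^{\rm in}$ is evaluated at the starting points and directions, listed from left to right.

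For $M=0$, the sum between two horizontal lines is a measure-preserving change of variables times a phase, so it is unitary. For general $M$, it is the Dyson series of this massless evolution perturbed by

$$V(t)=\sum_a\Big(M(t,z_a)\,|R\rangle\langle L|_a+\text{h.c.}\Big).$$

The operator $V$ is Hermitian and $\|V\|\le N\|M\|_\infty$. The series therefore converges to a unitary.

Now let either surface be a zigzag. Continue the paths straight to two horizontal lines that enclose both surfaces, counting the extra crossings. Each continuation is again a measure-preserving map times a phase; the factor $(2\ell)^{N/2}$ accounts for $|dz|=2\ell\,dy$. The sum becomes the Dyson series with $M$ set to zero outside the region between the surfaces. It is therefore unitary as well.

Let $S_k$ be the sum from $\Sigma_k$ to $\Sigma_{k+1}$. Each path stays in one cell, so $S_k=\bigotimes_{\text{cells}}S$. The triangles next to $t=0$ and $t=T$ factorize in the same way. A row of cells lasts a time $2\ell$, so Duhamel's formula gives, in the $N$-particle sector,

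$$\|S_k-S_k^0\|\le\kappa,\qquad \kappa=2\ell N\|M\|_\infty .\tag{10}$$

### B. Classical solutions

**Lemma 1.** *A regular solution equals the path sum of its initial values. In particular $\Psi_{k+1}=S_k\Psi_k$.*

*Proof.* Run a common clock backward from $T$ to $0$. Let particle $a$ start moving backward along its light ray when the clock reaches $t_a$. No two particles ever become timelike separated. Their order changes only at crossings, where (2) supplies a factor $\xi$. Triple meetings occur only on a set of measure zero.

Integrating (1) along this motion writes $\psi$ as the bend-free term of (9) plus one time integral of $\psi$ with a direction flipped. After $n$ iterations we have all terms with fewer than $n$ bends. The remainder is at most $(N\|M\|_\infty T)^n\sup|\psi|/n!$, which tends to zero. Cutting the paths at $\Sigma_k$ gives the last statement. ∎

We also check that (3) obeys the contact condition. By (1), $\varphi_{\dots R\dots}=(i/m)\,\partial_{v_a}\varphi_{\dots L\dots}$. For the pair $a,a+1$ this gives

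$$\psi_{LR}-\xi\psi_{RL}=\frac im\,(\partial_{v_{a+1}}-\xi\,\partial_{v_a})\prod_{b<b'}(\partial_{v_b}-\xi\,\partial_{v_{b'}})\;\varphi_{LL}.$$

The differential operator is symmetric under $x_a\leftrightarrow x_{a+1}$, while $\varphi_{LL}$ is antisymmetric. The right side therefore vanishes at $x_a=x_{a+1}$.

## IV. Quantum lattice gas as a near-best approximation

Let $Q=1-P$ and $\eta=\max_k\|Q\Psi_k\|$. This is the error of the encoding alone. Theorem 1 follows from the next two lemmas.

### A. Propagation of the error

**Lemma 2.** $\ \|G_{k-1}\cdots G_0P\Psi_0-\Psi_k\|\le(1+6N\|M\|_\infty T)\,\eta$.

*Proof.* By (5), $S_k^0$ moves the content of each link to a link of the same type, with a phase that depends only on particle numbers. Hence $S_k^0P=PS_k^0$, and (10) gives

$$\|QS_kP\|\le\kappa,\qquad\|PS_kQ\|\le\kappa.$$

Put $Z_k=PS_kP$. Polar decompositions respect tensor products, so $Z_k=G_k|Z_k|$. Also $P\Psi_{k+1}=Z_kP\Psi_k+PS_kQ\Psi_k$. Therefore

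$$G_kP\Psi_k-P\Psi_{k+1}=G_k\,(1-|Z_k|)\,P\Psi_k-PS_kQ\Psi_k .\tag{11}$$

The last term has norm at most $\kappa\eta$. For the first term, use $0\le|Z_k|\le1$ and $P-|Z_k|^2=PS_k^\dagger QS_kP$:

$$\|(1-|Z_k|)P\Psi_k\|\le\|(1-|Z_k|^2)P\Psi_k\|\le\kappa\,\|QS_kP\Psi_k\|.$$

Since $QS_kP\Psi_k=Q\Psi_{k+1}-QS_kQ\Psi_k$, this is at most $2\kappa\eta$.

Each step thus adds at most $3\kappa\eta$. The layers are unitary and there are fewer than $T/\ell$ of them, so the total is at most $6N\|M\|_\infty T\eta$. Replacing $P\Psi_k$ by $\Psi_k$ costs a further $\eta$. ∎

The interaction strength does not enter this bound, because the massless interacting dynamics preserves the encoding exactly.

### B. Truncation on a link

**Lemma 3.** $\ \eta\le C\ell^{w/2}$.

*Proof.* Suppose link $e$ carries $n\ge1$ particles, and hold the other particles fixed. We first show that the degree-$j$ Taylor term of $\psi$ at $y=0$ lies in the space $\mathcal V_{n,j}$ of (4).

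In the general class there is nothing to prove. In the free class $\psi$ is antisymmetric in $y$, because all particles on the link have the same direction.

In the Bethe class, the particles on $e$ are consecutive. The factors of (3) that involve a particle off the link therefore form an operator that is symmetric in the particles on the link. On an R link this gives $\psi=\Gamma_n\tilde\varphi$, with $\tilde\varphi$ smooth and antisymmetric in $y$. On an L link, use $\partial_{u_a}\partial_{v_a}\varphi=-m^2\varphi$ to write

$$\partial_{v_a}-\xi\,\partial_{v_b}=\frac{\xi}{m^2}\,\partial_{v_a}\partial_{v_b}\,(\partial_{u_a}-\bar\xi\,\partial_{u_b}).$$

The product of the prefactors $\partial_{v_a}\partial_{v_b}$ over all pairs on the link is symmetric, so again $\psi=\Gamma_n\tilde\varphi$. Since $\Gamma_n$ is homogeneous of degree $n(n-1)/2$, the claim follows.

Now put $d_n=\lfloor(w-n)/2\rfloor$. Let $r=d_n+1$ if $n\le w$, and $r=0$ otherwise. In both cases $n+2r\ge w+1$, and the Taylor terms of degree less than $r$ lie in $\mathcal V$. By regularity, the remainder of $(2\ell)^{N/2}\psi$ is at most

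$$C\,\ell^{N/2+r}\prod_a(1+|z_a|)^{-1}.$$

The projections $P_e$ commute, so $\|Q\Psi_k\|^2\le\sum_e\|(1-P_e)\Psi_k\|^2$. Square the remainder and sum over $e$ and over the links of the other $N-n$ particles. These $N-n+1$ sums each give a factor $C/\ell$. The contribution of a given $n$ is at most

$$C\,\ell^{N+2r-(N-n+1)}=C\,\ell^{\,n+2r-1}\le C\,\ell^{w}.$$

Summing over $n\le N$ completes the proof. ∎

### C. Convergence on a fixed grid

At constant mass, the one-body plane waves are $(\beta,m)\,e^{-i(\alpha u+\beta v)}$. Here $\beta$ is any nonzero real number, $\alpha=m^2/\beta$, and the momentum is $(\beta-\alpha)/2$. Call a Bethe solution *band-limited* if $\varphi$ is a superposition of products of these waves with a smooth amplitude of compact support. Let $\Lambda$ bound $|\alpha|$ and $|\beta|$ on that support.

**Corollary.** *For a band-limited Bethe solution, $w\ge N$ and $r=\lfloor(w-N)/2\rfloor+1$, the error in (7) is at most*

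$$C\,(r+1)^N\,\frac{(N\Lambda\ell)^r}{r!},$$

*with $C$ independent of $w$ and $\ell$.*

*Proof.* A derivative of order $r$ multiplies the amplitude by a monomial of degree $r$ in the $\alpha_a$ and $\beta_a$. Integrating by parts at most once in each momentum bounds it by $C(r+1)^N\Lambda^r\prod_a(1+|z_a|)^{-1}$. On every occupied link, the Taylor terms of degree less than $r$ lie in $\mathcal V$. The remainder is at most $(N\ell)^r/r!$ times the derivative bound. Sum as in Lemma 3 and apply Lemma 2. ∎

At fixed $\ell$, an error $\varepsilon$ is thus reached with $w=O(\log(1/\varepsilon))$, which requires $O(\sqrt{\log(1/\varepsilon)})$ qubits per link. This achieves the aim of Ref. [3] in the presence of interactions: the grid need not be refined.

## V. Smallest possible link

Let $D_n$ be the number of lists with exactly $n$ entries, so that $D(w)=1+\sum_{n=1}^wD_n$. For an $n$-particle solution and a point $x=(u,v)$ at time $T$, let $J_x\psi$ be the Taylor polynomial of degree $d_n$ of

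$$y\mapsto\psi_{R\dots R}\big((u,v-y_1),\dots,(u,v-y_n)\big).$$

**Lemma 4.** *Under the hypotheses of Theorem 2, there are a mass profile and a point $x_*$ at time $T$ with the following property. For each $1\le n\le w$, there are $D_n$ solutions $\psi^{n,i}$ with $n$ particles in the class whose polynomials $J_{x_*}\psi^{n,i}$ are linearly independent.*

The proof is in Appendix B.

*Proof of Theorem 2.* By continuity, the polynomials $J_x\psi^{n,i}$ remain uniformly independent for $x$ in an interval around $x_*$. This interval contains the upper ends of at least $c/\ell$ R links of $\Sigma_{K-1}$. Fix one such link $e$.

Since $\dim\mathcal W_e<D(w)$, there is an $n$ for which the $n$-particle part of $\mathcal W_e$ has dimension less than $D_n$. Let $\Phi^i_e\in L^2(\Delta_n)$ be the component of $\Psi^{n,i}_{K-1}$ with all $n$ particles on $e$. Some combination $\Phi=\sum_ia_i\Phi_e^i$ with $\sum_i|a_i|^2=1$ is orthogonal to $\mathcal W_e$.

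The corresponding Taylor polynomial has degree at most $d_n$, and its coefficient vector has norm at least $c$. Its argument on the link is $\ell y$. For small $\ell$, therefore,

$$\|\Phi\|\ge(2\ell)^{n/2}\big(c\,\ell^{d_n}-C\ell^{d_n+1}\big)\ge c'\,\ell^{w/2},$$

where we used $n+2d_n\le w$. The Cauchy–Schwarz inequality then gives

$$\sum_i\operatorname{dist}(\Phi_e^i,\mathcal W_e)^2\ge c'^2\,\ell^{w}.$$

The sectors with all particles on $e$ are orthogonal for different $e$. Each is preserved by the projection onto $\bigotimes_e\mathcal W_e$. Summing over the $c/\ell$ links yields

$$\sum_{n,i}\operatorname{dist}\Big(\Psi^{n,i}_{K-1},\bigotimes_e\mathcal W_e\Big)^2\ge c''\,\ell^{\,w-1}.$$

The number of terms does not depend on $\ell$, so one of them satisfies (8). ∎

## VI. Explicit gates

### A. A finite formula at each order

The gate can be computed without solving the continuum problem. In the variables $y$, each bend in (9) carries a factor $\ell$. Expand $M$ about the center of the cell, and keep the terms of total order at most $\ell^r$, with $r=\lceil w/2\rceil$. Each matrix element of $Z$ becomes a finite sum of integrals of polynomials over simplices, weighted by powers of $\xi$.

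The truncation changes $Z$ by $O(\ell^{r+1})$. For small $\ell$, $Z$ is close to the unitary (5), where the polar factor is Lipschitz continuous. Hence $G$ also changes by $O(\ell^{r+1})$. At most $N$ cells in a row are occupied, so the extra error over the whole run is $O(NT\ell^r)$, and (7) still holds.

For error $\varepsilon$ in a fixed spacetime region, the number of collisions is $O(\varepsilon^{-4/w})$.

### B. Qubit and qutrit gases

For $w\le2$ in the general class, the link states are the constants $|n\rangle=\sqrt{n!}$ on $\Delta_n$, with $n\le w$. Suppose $n_R$ right movers and $n_L$ left movers enter a cell, and one left mover turns.

The unbent paths cross $n_R(n_L-1)$ times. The bent path crosses the right movers that end to its right and the left movers that start to its right. Write $[n]=1+\xi+\dots+\xi^{n-1}$. Summing over these positions and projecting onto constants gives the amplitude

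$$-iM\ell\;\xi^{\,n_R(n_L-1)}\,\frac{[n_R+1]\,[n_L]}{\sqrt{(n_R+1)\,n_L}}+O(\ell^2).$$

The opposite turn is the mirror image, with $\overline M$ in place of $M$. Put $\xi=e^{2i\gamma}$ and evaluate $M$ at the center of the cell. Up to $O(\ell^2)$, the gate is

$$G=\mathrm{SWAP}\;e^{i\gamma n_Rn_L}\,\exp\!\big[-i\ell\,(M\,b_R^\dagger b_L+\overline M\,b_L^\dagger b_R)\big]\,e^{i\gamma n_Rn_L},\tag{12}$$

where

$$b|0\rangle=0,\qquad b|1\rangle=|0\rangle,\qquad b|2\rangle=\sqrt2\,\cos\gamma\;|1\rangle.$$

With the level $|2\rangle$ removed, (12) is the gate of the Thirring automaton [8]. At $\xi=-1$ it reduces, at leading order, to the gate of Ref. [3]. Theorem 1 shows that this qubit gas converges with order $1/2$. Theorem 2, applied to the Bethe class with $w=2$, shows that no link-by-link qubit gas does better for any $\xi\ne-1$.

With the level $|2\rangle$ kept, (12) is a closed-form qutrit gas of order one. The extra level decouples exactly at the free-fermion point.

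## VII. Conclusion

The stream-and-collide scheme can be made accurate to any order for interacting Dirac particles with a variable mass. Unitarity, the exact light cone and the independence of the gates from particle number are all kept. The price is a larger link. Its least dimension counts compositions into odd parts in general, partitions into odd parts for Bethe states, and partitions into distinct odd parts for free fermions.

These results have four limits.

- They concern finitely many particles over the empty vacuum, as do Refs. [3,8]. The filled Dirac sea is not treated.
- The constant in (7) depends on the solution, and hence on $N$.
- The lower bound applies to link-by-link encodings. It does not cover interpolation across links, which lets a free qubit walk exceed the order listed in the table.
- At the excluded roots of unity the upper bounds hold, but smaller links may suffice.

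## Appendix A: Proof of Proposition 1

We show that the path sum (9) is a regular solution. The key point is that crossings depend only on how the light-cone coordinates are ordered.

**Removing the initial line.** Choose $\delta>0$ so that the particles in the support of the initial state are more than $4\delta$ apart. Multiply $M$ by a smooth function of $t$ that equals $1$ for $t\ge0$ and $0$ for $t\le-\delta$. Evolve the initial state back to $t=-\delta$. No paths meet in this interval, so the evolution is a product of one-body Dirac evolutions. The result is again smooth and compactly supported away from coincidences.

Extend all paths straight back to $t=-\infty$ and count the crossings there too. To compensate, divide the data by the corresponding power of $\xi$, which is locally constant on their support. For fixed incoming directions, the data become a smooth, compactly supported function $f$ of the $N$ coordinates that label the incoming rays.

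**Coordinates for a path.** Consider a path with $r$ bends that ends at $(u_a,v_a)$ in direction R. Counted backward, its segments lie on the lines $v=q_0$, $u=q_1$, $v=q_2$, and so on. Here $q_0=v_a$, and we set $q_{-1}=u_a$ and $q_{r+1}=-\infty$.

The constraints are $q_j<q_{j-2}$ for $1\le j\le r$, and the measure is $dq_1\cdots dq_r$. Bend $j$ has coordinates $q_{j-1}$ and $q_j$. Segment $j$ runs from $q_{j+1}$ to $q_{j-1}$. For a path ending in direction L, exchange $u$ and $v$.

Two segments cross exactly when the fixed coordinate of each lies in the range of the other. A term of (9) with $n$ bends in total therefore has the form

$$I(x)=\int\Theta(x,q)\,W(x,q)\,d^nq .$$

The smooth function $W$ is the product of $f$ and $n$ mass factors. The function $\Theta$ is the indicator of the constraints times $\xi^{\#\text{crossings}}$. It depends only on the order of the $u$-type variables and the order of the $v$-type variables, end points included.

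**Derivatives.** On $\Omega$ the order of the end points is fixed. Split the integral into regions where the order of all variables is fixed, and apply Leibniz's rule:

$$\partial_{u_a}I=\int\Theta\,\partial_{u_a}W\,d^nq+\sum_j\int[\Theta]_j\;W\big|_{q_j=u_a}\prod_{i\ne j}dq_i .$$

The sum runs over the $u$-type variables, and $[\Theta]_j$ is the value of $\Theta$ just below $q_j=u_a$ minus its value just above. The same formula holds for $v_a$. Each new term has the same form as $I$.

After $k$ derivatives there are at most $(n+1)^k$ terms. Each has an order-dependent factor bounded by $2^k$, a smooth factor bounded by $C_k^{\,n+1}$, and $n'\ge n-k$ integration variables.

These variables form at most $2N$ decreasing chains. Each chain lies in an interval of length $T+\delta$, because bends occur only at times between $-\delta$ and $T$ in the past of the end point. The integration volume is therefore at most $(2N(T+\delta))^{n'}/n'!$.

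There are at most $(n+1)^N$ ways to distribute the bends among the paths. After enlarging $C_k$, the $k$th derivatives of the whole $n$-bend contribution are bounded by

$$C_k^{\,n+1}/(n-k)!\qquad(n\ge k).\tag{A1}$$

This is summable, so all derivatives of $\psi$ are bounded on $\Omega$. Since $\Omega$ is convex, they extend continuously to its closure. The support of $\psi$ is bounded because no path is faster than light.

**The equations.** No other path can reach $x_a$, since each lies in the past of a point spacelike to $x_a$. Moving $x_a$ forward along its last segment therefore only adds the paths that bend there. This gives (1).

Next let $x_a$ and $x_{a+1}$ merge, and match the paths ending in LR with those ending in RL by exchanging the two end points. Outside a set of bend coordinates whose measure tends to zero, all crossings agree except one. The two last segments cross for LR and do not cross for RL. This gives (2). ∎

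## Appendix B: Proof of Lemma 4

**General and free classes.** Take $x_*=(3T/4,v_*)$ with $v_*=T/4$. Let $\theta(v)$ be a smooth bump equal to $1$ near $v_*$ and supported within $T/8$ of it. Write down the functions $(v_*-v)^j\theta(v)$ for $0\le j\le w$, and repeat this list $w$ times. Call the resulting sequence $p_1,p_2,\dots$.

Choose equally many real bumps $g_1(u),g_2(u),\dots$ with $\int g_b^2\,du=1$. Their supports are disjoint, ordered from left to right, and within $T/8$ of $u=T/4$. Set

$$M=\rho\sum_bg_b(u)\,p_b(v),$$

with $\rho>0$ small. This mass vanishes outside $T/4\le t\le3T/4$.

Near $y=0$, every monomial $y^\mu$ of degree at most $d_n$ equals $\prod_ap_{b_a}(v_*-y_a)$ for some $b_1<\dots<b_n$. Start $n$ left movers in the state $\prod_ag_{b_a}(u_a)$. To end as right movers, all must bend at least once.

If each bends exactly once, integration over $u_a$ gives the factor $-i\rho\,p_{b_a}(v)$. Two such paths cross exactly when their left-to-right order is reversed. The terms with more bends are controlled, with their derivatives, by (A1). Hence

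$$J_{x_*}\psi=(-i\rho)^n\big(Y_\xi\,y^\mu+O(\rho)\big),\qquad Y_\xi=\sum_{\pi\in S_n}\xi^{\,\mathrm{inv}(\pi)}\,\pi,$$

where $\pi$ permutes the variables and $\mathrm{inv}(\pi)$ is its number of inversions.

Zagier [20] proved that multiplication by $Y_\xi$ on the group algebra of $S_n$ has determinant

$$\prod_{j=1}^{n-1}\big(1-\xi^{\,j(j+1)}\big)^{\,n!\,(n-j)/(j(j+1))}.$$

In the general class this is nonzero by hypothesis, so the $D_n$ polynomials $Y_\xi y^\mu$ are independent. In the free class $Y_{-1}$ is the antisymmetrizer, and the strictly decreasing $\mu$ give $D_n$ independent polynomials. Independence is an open condition, so one small $\rho$ works for all $n\le w$.

**Bethe class.** Take any $x_*$ at time $T$. Along an R link, the R component of a plane wave is a nonzero multiple of $e^{i\beta y}$. The vectors $(1,\beta,\dots,\beta^d)$ span $\mathbb C^{d+1}$, so band-limited one-body packets realize every Taylor polynomial of any given degree $d$.

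Their Slater determinants $\varphi$ then realize every antisymmetric Taylor polynomial of degree at most $d_n+n(n-1)/2$. By (3), $J_{x_*}\psi$ ranges over the sum of the spaces $\Gamma_n\mathcal A_{n,\,j+n(n-1)/2}$ with $j\le d_n$. This sum has dimension $D_n$ provided that $\Gamma_n$ is injective on antisymmetric polynomials.

To prove injectivity, use the pairing $\langle q,A\rangle=(q(\partial)A)(0)$. It is invariant under permutations and nondegenerate on antisymmetric polynomials. Suppose $A$ is antisymmetric and $\Gamma_nA=0$. Then, for every partition $\lambda$ with at most $n$ parts, $A$ pairs to zero with

$$\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\;\pi\Big(\beta^\lambda\prod_{a<b}(\beta_a-\xi\beta_b)\Big)=c_\lambda(\xi)\,P_\lambda(\beta;\xi)\prod_{a<b}(\beta_a-\beta_b).$$

This identity defines the Hall–Littlewood polynomials $P_\lambda$ [21]. They form a basis of the symmetric polynomials, and $c_\lambda(\xi)$ is a product of factors $1+\xi+\dots+\xi^{j-1}$ with $j\le n$. These factors are nonzero by hypothesis. The right-hand sides therefore span all antisymmetric polynomials, and $A=0$. ∎
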